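# Real Scalar Dark Matter: Analytic Relativistic Rates and Thermalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The particle number of a decoupled real scalar changes through the reaction $SS\leftrightarrow SSSS$, whose relativistic Bose–Einstein rate has so far been evaluated numerically. We show that the thermal averaging formula used for this purpose omits an angular dependence, and we derive the exact one. We then compute the rate analytically at $T\gg m$. The double and single logarithms are obtained for any negative chemical potential, and the constant term for a dilute gas. Matching upper and lower bounds extend to zero chemical potential. For an under-occupied gas, these results give a thermalization condition which is necessary and sufficient up to a constant factor, and parametrically stronger than the known necessary condition. For a dilute initial state, the thermalization temperature is found in closed form.

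## 1 Introduction

Dark matter (DM) may have no appreciable coupling to the Standard Model (SM). Its abundance is then fixed by the way it was produced or, if it thermalizes, by its own thermodynamics. To tell which case applies, one needs the number changing rate away from equilibrium.

We address this question for a real scalar with

$$V=\frac{m^2}{2}S^2+\frac{\lambda}{4!}S^4 . \tag{1}$$

The standard relativistic treatment is due to Arcadi, Lebedev, Pokorski and Toma [1]. They extend the Gelmini–Gondolo formula [2] to Bose–Einstein statistics, evaluate it numerically, and bound $\lambda$ by comparing the result with the Hubble rate at zero chemical potential. As they note, this condition is only necessary. The formula and the bound have remained in use [3,4].

We improve on these results in three respects. First, we derive the exact thermal average, Eq. (10), of which the formula of [1] is the lowest partial wave. Second, we perform the four-body phase space integral analytically at high energy, both in vacuum and in the Bose gas, Eqs. (12) and (17). Third, we find the thermalization condition as a function of the initial state, Eq. (24). It raises the minimal coupling from order $(m/M_{\rm Pl})^{2/7}$ to order $(m/M_{\rm Pl})^{1/4}$, and much further for a dilute gas.

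The closest analytic work uses Maxwell–Boltzmann statistics. Ref. [5] gives an ultra-relativistic cross section, which we correct below, and a thermalization estimate with the exponent $1/4$. Ref. [6] describes the runaway particle production in a dilute gas and its cubic dependence on the initial density, using an order-of-magnitude rate. The soft Bose enhancement at zero chemical potential is known from studies of bulk viscosity [7]. Later treatments of number changing collision terms are numerical, see e.g. [8,9]. Our handling of the exchange diagrams follows the multiperipheral picture, in which double logarithms of $\phi^4$ theory have long been known [10].

We first specify the initial state, then compute the rates and apply them to thermalization and to the parameter space. The phase space integrals are collected in the appendices.

## 2 Initial conditions

### 2.1 Particle number deficit

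As in [1], we assume that elastic scattering maintains the distribution

$$f(E)=\frac{z}{e^{E/T}-z},\qquad z=e^{\mu/T},\qquad \bar f\equiv 1+f , \tag{2}$$

and that SM radiation drives the expansion. We take its number of degrees of freedom $g_*$ to be constant.

Let $T_e\propto1/a$ be defined by the DM energy density at early times, $\rho=\pi^2T_e^4/30$. With $\zeta_k=\zeta(k)$, we introduce

$$\nu=\frac{\pi^2 n}{\zeta_3T_e^3},\qquad x=\frac{m}{T_e},\qquad \xi=\frac{T_{\rm SM}}{T_e}. \tag{3}$$

Thus $\nu$ is the comoving particle number in units of its relativistic equilibrium value. For $T\gg m$,

$$\nu=\nu_r(z)\equiv\frac{{\rm Li}_3(z)}{\zeta_3}\left(\frac{\zeta_4}{{\rm Li}_4(z)}\right)^{3/4},\qquad \frac{T^4}{T_e^4}=\frac{\zeta_4}{{\rm Li}_4(z)} . \tag{4}$$

Since ${\rm Li}_3^2\le{\rm Li}_2{\rm Li}_4$, the function $\nu_r$ increases from 0 to 1, with a finite positive slope at $z=1$. The evolution starts at $x\to0$ from $\nu=\nu_0<1$. Thermalization means that the deficit $1-\nu$ is removed.

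### 2.2 Example

Suppose that DM comes from two-body decay of the inflaton $\phi$, with instantaneous reheating at temperature $T_R$, as in [11]. The mean energy is $m_\phi/2$, so $\nu_0\simeq5.4\,T_R/(\xi m_\phi)$. This is small whenever $T_R\ll\xi m_\phi$. The preheating example of [1] also leads to $\nu_0<1$.

## 3 Boltzmann equation and reaction rates

Entropy is produced during thermalization [6], so we use energy conservation:

$$\dot n+3Hn=2(1-z^2)\,\Gamma,\qquad \dot\rho+3H(\rho+P)=0 . \tag{5}$$

Here $\Gamma=\Gamma_{2\to4}=z^{-2}\,\Gamma_{4\to2}$. With $d\Pi=d^3p/[(2\pi)^32E]$, we write

$$\Gamma=\frac1{2!\,4!}\int d\Pi_1d\Pi_2\,f_1f_2\int d\Phi_4\,|\mathcal M|^2\prod_{i=1}^4\bar f(k_i^0)\equiv\frac{\lambda^4T^4}{2^{17}\pi^9}\,G . \tag{6}$$

The tree amplitude contains four annihilation and six exchange diagrams,

$$\frac{\mathcal M}{\lambda^2}=\sum_i\frac1{A_i}-\sum_{i<j}\frac1{B_{ij}},\qquad 
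\begin{aligned}A_i&=(p_1+p_2-k_i)^2-m^2,\\ B_{ij}&=m^2-(p_1-k_i-k_j)^2 .\end{aligned} \tag{7}$$

In the rates, $m$ stands for the effective mass,

$$m_{\rm eff}^2=m^2+\frac{\lambda T^2}{4\pi^2}{\rm Li}_2(z). \tag{8}$$

For $n,\rho,P$ we use the ideal gas expressions, which is appropriate at leading order in $\lambda$.

Below, $X\lesssim Y$ means $X\le CY$ with a pure number $C$, and $X\asymp Y$ means that this holds in both directions.

### 3.1 Exact thermal average with the Bose–Einstein distribution

Let $\sigma$ be the cross section including the final state Bose factors and the symmetry factor $1/4!$. Denote by $E$ and $k$ the energy and momentum of an incoming particle in the center-of-mass frame, and by $\eta$ the rapidity of this frame. The incoming energies in the gas frame are

$$E_{1,2}=E\cosh\eta\pm c\,k\sinh\eta , \tag{9}$$

where $c$ is the cosine of the angle between the collision axis and the boost.

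In [1], $\sigma$ is treated as a function of $E$ and $\eta$ only. However, the denominators $B_{ij}$ correlate the final momenta with the collision axis, while the Bose factors correlate them with the boost. Hence $\sigma$ also depends on $c$. It is even in $c$, and we expand it in Legendre polynomials, $\sigma=\sum_l\sigma_l(E,\eta)P_l(c)$.

The initial state measure is $d\Pi_1d\Pi_2=(4\pi^4)^{-1}kE^2\sinh^2\!\eta\,dE\,d\eta\,dc$, and the flux factor is $8Ek$. Therefore

$$\Gamma=\frac2{\pi^4}\int_{2m}^\infty dE\,E^3k^2\int_0^\infty d\eta\,\sinh^2\!\eta\sum_{l\ {\rm even}}\mathcal K_l\,\sigma_l ,\qquad \mathcal K_l=\frac12\int_{-1}^1dc\,f_1f_2\,P_l(c). \tag{10}$$

Set $\alpha=(E\cosh\eta-\mu)/T$ and $\chi=k\sinh\eta/T$. Using $f_1f_2=(1+f_1+f_2)/(e^{2\alpha}-1)$ and integrating by parts until $P_l$ is exhausted, we obtain

$$\mathcal K_l=\frac1{e^{2\alpha}-1}\left\{\delta_{l0}+\sum_{j=0}^l\frac{(l+j)!}{2^j\,j!\,(l-j)!}\;\frac{(-1)^j{\rm Li}_{j+1}(e^{\chi-\alpha})-{\rm Li}_{j+1}(e^{-\chi-\alpha})}{\chi^{j+1}}\right\}. \tag{11}$$

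The $l=0$ term has the form given in [1], where the factor $1/2!$ is absorbed in $\sigma$. This term suffices for a constant amplitude, as in $2\to2$ scattering, and whenever the final state Bose factors are negligible. We show in Sec. 3.4 that it does not suffice for the relativistic $2\to4$ reaction.

### 3.2 High energy cross section

The vacuum cross section is computed in Appendix A, with all interference terms included. For $L=\ln(s/m^2)\to\infty$,

$$\sigma_{\rm vac}=\frac{\lambda^4}{98304\,\pi^5s}\Big[3L^2-10L+72\zeta_3-6\pi^2-22+o(1)\Big]. \tag{12}$$

In our normalization, Eq. (4.12) of [5] has $\frac12L^2+O(L)$ in place of the bracket. This equals the contribution of one of the six exchange diagrams.

For a dilute gas, we average (12) over $s=4E_1E_2y$. Here $y$ is uniform in $[0,1]$ and each energy has weight $Ee^{-E/T}$. With $\ell=\ln(T/m)$, the mean of $L$ is $2\ell+2\ln2+1-2\gamma_E$ and its variance is $2\zeta_2-1$. Thus

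$$\lim_{z\to0}\frac G{z^2}=(\ell+c_1)^2+c_2+o(1),\qquad
\begin{aligned}c_1&=\ln2-\gamma_E-\tfrac13\simeq-0.217,\\ c_2&=6\zeta_3-\tfrac52\zeta_2-\tfrac{25}9\simeq0.322 .\end{aligned} \tag{13}$$

At $T=100\,m$ this gives $\Gamma\simeq5\times10^{-9}z^2\lambda^4T^4$. The coefficient was estimated as $10^{-11}$ in [6].

### 3.3 Relativistic rate with chemical potential

In this subsection, energies are measured in units of $T$. The Bose factor of a pair with total energy $K$, averaged over energy differences up to $Q\le K$, is

$$\Psi(K,Q)=\int_0^1dt\,\bar f\Big(\frac{K+tQ}2\Big)\bar f\Big(\frac{K-tQ}2\Big),\qquad \varphi(K)\equiv\Psi(K,K). \tag{14}$$

The logarithms arise when an internal line is almost on the light cone. The subprocesses at its two ends are described by

$$\begin{aligned}
F_1(q)&=\int_0^\infty dk\,k\,f(k)\int_0^1dy\,\Psi\Big(k+q,\sqrt{(k+q)^2-4ykq}\Big),\\
F_2(q)&=\int_0^\infty dk\,k\,f(k+q)\,\varphi(k),\\
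F_3(q)&=ze^{-q}\int_0^qdk\,k\,\bar f(q-k)\,\varphi(k).
\end{aligned} \tag{15}$$

At $q=0$, both $F_1$ and $F_2$ equal $J=\int dk_1dk_2\,f(k_1+k_2)\bar f(k_1)\bar f(k_2)$.

The coefficient of $z^N$ in $J$ is the sum of $1/(ij)$ over $i,j\le N$ with $i+j>N$. In going from $N-1$ to $N$, one gains $2H_{N-1}/N+1/N^2$, where $H_N$ is the harmonic number. One loses the terms with $i+j=N$, which sum to $2H_{N-1}/N$. The coefficient is therefore $\sum_{j\le N}j^{-2}$, and

$$J=\frac{{\rm Li}_2(z)}{1-z}. \tag{16}$$

The remaining integrations are done in Appendix B. For any fixed $z<1$ and $\ell\to\infty$,

$$\boxed{\;\Gamma=\frac{\lambda^4T^4}{2^{17}\pi^9}\left[\left(\frac{{\rm Li}_2(z)}{1-z}\right)^2\ell^2+J_1(z)\,\ell+O(1)\right]\;} \tag{17}$$

with

$$J_1=(2\ln2-1-2\gamma_E)J^2+2\int_0^\infty\frac{dq}q\Big[F_1\big(F_2+\tfrac13F_3\big)-J^2e^{-q}\Big]. \tag{18}$$

As a check, for $z\to0$ we have $F_1=z$, $F_2=ze^{-q}$ and $F_3=zq^2e^{-q}/2$. Then $J_1=2c_1z^2$, in agreement with the separate calculation (13).

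The expansion (17) is not uniform as $z\to1$. Appendix B also gives an estimate valid for all $z\le1$ and any bounded range of $m/T$:

$$G\asymp\frac{z^2}{\delta^2}\ln^2\frac{e\,\delta}{\hat m},\qquad \hat m=\frac{m_{\rm eff}}T,\qquad \delta=1-z+\hat m . \tag{19}$$

At $\mu=0$ this reproduces the scaling $\Gamma\propto\lambda^4T^6/m_{\rm eff}^2$ of [7]. The enhancement is cut off once $|\mu|$ exceeds $m_{\rm eff}$.

### 3.4 Size of the angular effect

The double logarithm comes from configurations in which each incoming particle turns into a collinear pair with uniform energy sharing (see Appendix A). At fixed $z<1$ and $m\to0$, we therefore have

$$\sigma=\sigma_{\rm vac}\,\varphi(E_1)\varphi(E_2)\,[1+o(1)]. \tag{20}$$

Both $f$ and $\varphi$ are positive superpositions of exponentials and are strictly log-convex. By (9), the products $f_1f_2$ and $\varphi(E_1)\varphi(E_2)$ then increase strictly with $|c|$.

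There are two natural ways to use a $c$-independent cross section. Averaging $\sigma$ over $c$ underestimates the leading term of the rate, by Chebyshev's integral inequality. Placing the beams along the boost axis, $c=1$, overestimates it. In the regime $m\ll|\mu|\ll T$, the latter prescription makes the coefficient of $\ell^2$ too large by a factor of about 2.55 (Appendix C).

## 4 Thermalization and freeze-out

With $H=\sqrt{\pi^2g_*/90}\;\xi^2T_e^2/M_{\rm Pl}$, Eq. (5) becomes

$$\frac{d\nu}{dx}=\kappa\,\frac{T^4}{T_e^4}\,(1-z^2)\,G,\qquad \kappa=\frac{\lambda^4}{2^{16}\pi^7\zeta_3}\sqrt{\frac{90}{\pi^2g_*}}\;\frac{M_{\rm Pl}}{\xi^2m}. \tag{21}$$

From here on, $m$ is the vacuum mass. Following [1], we ask for thermalization in the relativistic era, which we define by $x\le1$.

### 4.1 Condition for thermal equilibrium

Let $d=1-\nu_0$. We assume $d\ge\sqrt\lambda$, since for a smaller deficit $|\mu|$ is at most of order the thermal mass from the start.

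We first express $T$ and $z$ through $\nu$, for $x\le1$ and $\nu\le1$. Since $\rho\ge3P$, the quantity $\rho a^4$ cannot decrease, and $\rho/n\ge2.7\,T_e/\nu$. The mean energy is also at most $m+3T$, so $y\equiv m/T\le2\nu x$. Then $(\rho-3P)/\rho\lesssim y^2$ shows that $\rho a^4$ changes only by a factor $1+O(x^2)$.

For $\mu\le0$, the Bessel series for $n$ and $\rho$ differ from their massless forms by factors $1+O(y^2\ln(2+1/y))$, which stay bounded away from zero. Equations (4) and (8) now give

$$z\asymp\nu^4,\quad T\asymp\frac{T_e}\nu,\quad \hat m\asymp\nu x+\sqrt\lambda\,\nu^2,\quad 1-z\asymp1-\nu+O\Big(\nu x^2\ln\frac ex\Big). \tag{22}$$

In particular, $\delta\asymp1-\nu+\hat m$. Inserting (19) in (21), we find

$$\frac{d\nu}{dx}\asymp\kappa\,\nu^4\,\frac{1-z}{\delta^2}\,\ln^2\frac{e\,\delta}{\hat m}\qquad(\mu\le0). \tag{23}$$

For $\mu>0$, the particle number decreases. The relevant scale for $\kappa$ will be

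$$\kappa_c\equiv\frac{d}{\nu_0^3\ln^2(e/\nu_0)}\asymp\int_{\nu_0}^1\frac{d\nu}{\nu^4\ln^2(e/\nu)} .$$

*Weak coupling.* To thermalize, the gas must cross the band $\nu_0\le\nu\le\nu_0(1+d/2)$. Inside it, $\delta\asymp d+x$ and $\hat m\gtrsim\nu_0x$, so

$$\frac{d\nu}{dx}\lesssim\kappa\,\nu_0^4\;\frac{d+x^2\ln(e/x)}{(d+x)^2}\,\ln^2\frac{e(d+x)}{\nu_0x}.$$

Splitting the range at $x=d$, we see that the integral over $0<x<1$ is $\lesssim\kappa\nu_0^4\ln^2(e/\nu_0)=(\kappa/\kappa_c)\,\nu_0d$. If $\kappa/\kappa_c$ is below a fixed small number, the band is not crossed. At most a fraction $O(\kappa/\kappa_c)$ of the deficit is then removed.

*Strong coupling.* Fix $0<\varepsilon<1$. Suppose that $1-\nu>\varepsilon d$ up to $x_1=c_0\varepsilon d$, where $c_0$ is a small constant. By (22), $\mu$ stays negative, $1-z\gtrsim\varepsilon d$ and $\delta\lesssim d$. The logarithm in (23) is $\gtrsim\ln(e/\nu)$. Hence

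$$\frac{d\nu}{dx}\gtrsim\frac{\varepsilon\kappa}d\,\nu^4\ln^2\frac e\nu .$$

Integration up to $x_1$ gives $\varepsilon^2\kappa\lesssim\kappa_c$. If $\kappa$ exceeds a fixed multiple of $\kappa_c/\varepsilon^2$, the deficit must therefore fall to $\varepsilon d$ before $x_1$.

Together, the two cases show that, up to a constant factor, the gas thermalizes in the relativistic era if and only if

$$\boxed{\;\kappa\gtrsim\frac{1-\nu_0}{\nu_0^3\,\ln^2(e/\nu_0)}\;} \tag{24}$$

### 4.2 Thermalization temperature

Take first a fixed initial fugacity $z_0$, with $\kappa\to\infty$ and $\lambda\to0$. Then $\ell=\ln(T/m_{\rm eff})$ is large and varies slowly. By (4) and (17), the variables in (21) separate at leading order. Any fixed $z$ between $z_0$ and 1 is reached when

$$\kappa\,x\,\ell^2\,[1+O(1/\ell)]=\int_{z_0}^zdt\;\nu_r'(t)\,\frac{1-t}{1+t}\,\frac{{\rm Li}_4(t)}{\zeta_4\,{\rm Li}_2^2(t)} . \tag{25}$$

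Owing to the Bose enhancement, the integral converges at $z=1$. Its value there defines the thermalization point $x_{\rm th}$.

For a dilute initial state, we can go two orders further. Let $\nu_0\to0$ at fixed $x_{\rm th}$. While $\nu\le\sqrt{\nu_0}$, Eq. (13) applies with $z=\zeta_3^4\nu^4/\zeta_4^3$ and $T=\zeta_4T_e/(\zeta_3\nu)$. The thermal mass matters only in the negligible interval $x\lesssim\sqrt\lambda\,\nu$.

In terms of $h=(\nu_0/\nu)^3$ and $\tau=x/x_{\rm th}$,

$$-\frac{dh}{d\tau}=\tilde\kappa\Big[\big(\Lambda-\ln\tau+\tfrac13\ln h\big)^2+c_2\Big],\qquad
\tilde\kappa=\frac{3\zeta_3^4}{\zeta_4^2}\kappa\nu_0^3x_{\rm th},\quad \Lambda=\ln\frac{\zeta_4}{\zeta_3\nu_0x_{\rm th}}+c_1 .$$

The particle number runs away, $h\to0$, at $\tau=1$. For $x_{\rm th}\ll1$, the lower bound on $d\nu/dx$ in Sec. 4.1 shows that the stage $\nu>\sqrt{\nu_0}$ takes only a fraction $O(\nu_0^{3/2})$ of $x_{\rm th}$.

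We divide the equation by $(1+\ln h/3\Lambda)^2$, expand in $1/\Lambda$ and integrate. The only term that does not separate is $\frac23\ln\tau\ln h$, and in it we may use the leading solution $h=1-\tau$. Up to relative corrections $o(\Lambda^{-2})$,

$$1+\frac2{3\Lambda}+\frac2{3\Lambda^2}=\tilde\kappa\Big[\Lambda^2+2\Lambda+2+c_2+\tfrac23(2-\zeta_2)\Big].$$

Thus $1/\tilde\kappa=(\Lambda+\frac23)^2+c_2+\frac43-\frac23\zeta_2+o(1)$, or

$$5.35\,\kappa\,\nu_0^3\,x_{\rm th}\left[\ln^2\frac{1.41}{\nu_0x_{\rm th}}+0.56\right]\simeq1 . \tag{26}$$

### 4.3 Relativistic freeze-out

At $\mu=0$, Eq. (19) gives

$$\frac{2\Gamma}{3nH}\asymp\frac{\kappa\,x}{x^2+\lambda}. \tag{27}$$

The maximum lies at $x\asymp\sqrt\lambda$, as found numerically in [1]. The criterion of [1] is therefore $\kappa\gtrsim\sqrt\lambda$, or $\lambda\gtrsim(\xi^2m/M_{\rm Pl})^{2/7}$ at fixed $g_*$. It coincides with (24) only for an initial deficit of order $\sqrt\lambda$. For any fixed $\nu_0<1$, the exponent is $1/4$.

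In the window $\sqrt\lambda\ll\kappa\ll1$, Eq. (27) predicts freeze-out at $m/T_f\asymp\kappa$. By (24), such a gas has thermalized only if $1-\nu_0\lesssim m/T_f$. Thermal freeze-out at $T_f\gg m$ thus requires an initial particle number that is already close to equilibrium.

## 5 Parameter space analysis

For a dilute initial state, requiring $x_{\rm th}<1$ in (26) gives

$$\lambda>2.8\times10^{-3}\,\xi^{1/2}\Big(\frac m{\rm GeV}\Big)^{1/4}\mathcal R,\qquad \mathcal R=\nu_0^{-3/4}\Big[\ln^2\frac{1.41}{\nu_0}+0.56\Big]^{-1/4}, \tag{28}$$

where $g_*=106.75$ and $M_{\rm Pl}=2.435\times10^{18}$ GeV. For $m=1$ GeV and $\xi=1$, this means $\lambda>0.04$ at $\nu_0=10^{-2}$ and $\lambda>0.19$ at $\nu_0=10^{-3}$. The necessary coupling quoted in [1] for this mass is of order $10^{-4}$–$10^{-3}$.

Let $\nu_\infty$ be the final value of $\nu$. The observed abundance, $n/s_{\rm SM}=4.4\times10^{-10}\,{\rm GeV}/m$, fixes $\xi\simeq181\,(\nu_\infty m/{\rm GeV})^{1/3}$. The bound becomes

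$$\lambda>0.038\;\nu_\infty^{1/6}\Big(\frac m{\rm GeV}\Big)^{5/12}\mathcal R . \tag{29}$$

The later $4\to2$ depletion enters only through the sixth root of $\nu_\infty$. For $\nu_0=10^{-2}$ and $\lambda<1$, relativistic thermalization restricts the DM mass to below about $4.5\,\nu_\infty^{-2/5}$ GeV.

## 6 Conclusion

We have obtained the exact Bose–Einstein thermal average for number changing reactions and evaluated the relativistic $2\to4$ rate analytically. The large Bose enhancement at $\mu=0$ is absent in a gas that is still far from equilibrium. As a result, thermalization is governed by (24), which depends on the initial particle number and contains the earlier criterion as a limiting case.

The results hold at tree level, for an under-occupied gas in kinetic equilibrium. We have not computed the constant term of (17) at finite $z$, nor the numerical constant in (24) outside the dilute limit. The factor 2.55 refers to the leading logarithm at $m\ll|\mu|\ll T$, and the size of the angular effect at $\mu=0$ remains to be determined from (10). The non-relativistic rates of [1] are unaffected.

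## Appendix A

Here we derive (12). Set $s=1$, $\epsilon=m^2=e^{-L}$, $\beta(t)=(1-4m^2/t)_+^{1/2}$ and $[X]=2048\pi^5\int d\Phi_4\,X$.

Give the pairs $(12)$ and $(34)$ squared masses $s_1=u(1-v)$ and $s_2=v(1-u)$, with $u,v>0$ and $\Delta\equiv1-u-v>0$. Then

$$[X]=\int ds_1ds_2\,\Delta\,\beta(s_1)\beta(s_2)\,\langle X\rangle,\qquad ds_1ds_2=\Delta\,du\,dv .$$

The average is over the production direction and the two decay directions. In terms of the production angle, $2B_{12}=1-s_1-s_2-\beta(1)\Delta\cos\theta$.

We also use $r=uv/[(1-u)(1-v)]$. The substitution $U=u/(1-u)$ shows that its density with respect to $du\,dv$ is

$$g(r)=\int_0^\infty\frac{U\,dU}{(1+U)^2(U+r)^2}=\frac{(1+r)\ln(1/r)-2(1-r)}{(1-r)^3}.$$

**Squared exchange diagram.** The angular average gives

$$[B_{12}^{-2}]=\int ds_1ds_2\,\frac{\Delta\,\beta(s_1)\beta(s_2)}{s_1s_2+\epsilon\Delta^2}. \tag{A.1}$$

Write each $\beta$ as $1+(\beta-1)$. The term without $\beta-1$ is

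$$\int_0^1\frac{(1-r)^2g(r)\,dr}{r+\epsilon(1-r)^2}=\tfrac12L^2-2L+3\zeta_2+o(1).$$

For the other terms, we use $1-\beta(t)\le\min(1,4\epsilon/t)$ and $\Delta/(s_1s_2+\epsilon\Delta^2)\le(4\epsilon s_1s_2)^{-1/2}$. The term quadratic in $\beta-1$ is then $O(\sqrt\epsilon)$. In each of the two linear terms, the same bounds allow us to take the limit at fixed $y=s_1/\epsilon$ and $t=s_2$:

$$\int_0^1dt\,(1-t)\int_0^\infty dy\,\frac{(1-4/y)_+^{1/2}-1}{yt+(1-t)^2}
=2\int_0^1dt\Big[\frac{1-t}t\ln(1-t)+\ln t\Big]=-2\zeta_2 .$$

Hence $[B_{12}^{-2}]=\frac12L^2-2L-\zeta_2+o(1)$.

In the variables $u,v$, the integrand of (A.1) is at most $1/(uv+\epsilon)$. Regions where $u$, $v$ or $\theta$ exceeds a fixed small number thus contribute only $O(L)$. The same is true of regions where $s_1/\epsilon$ or $s_2/\epsilon$ is bounded. The $L^2$ term therefore comes from $k_1+k_2\to p_1$ and $k_3+k_4\to p_2$, with effectively massless pair decays. This gives (20).

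**Squared annihilation diagram.** In terms of light-cone fractions $y_i$ with $\sum y_i=1$, the three-body phase space at squared mass $t$ is

$$d\Phi_3=\frac1{128\pi^3}\Big(t-m^2\sum_i y_i^{-1}\Big)_+dy_1dy_2 . \tag{A.2}$$

Put $Y=\sum y_i^{-1}$. Since $Y-1=\prod_i(1-y_i)/y_i$, the average of $\ln(Y-1)$ over the simplex is 3. Up to $o(1)$,

$$[A_1^{-2}]=\frac12\Big\langle\int_0^1dt\,(1-t)\frac{(t-\epsilon Y)_+}{(t-\epsilon)^2}\Big\rangle=\tfrac12\big\langle L-2-\ln(Y-1)\big\rangle=\tfrac12(L-5).$$

**Massless limit of the interference terms.** We use light-cone components along the beam and a massive version of the simplex–sphere parametrization [12]:

$$k_i^+=x_i,\qquad k_{i\perp}=\sqrt{Dx_i}\,\psi_i,\qquad k_i^-=D|\psi_i|^2+\frac\epsilon{x_i},\qquad D=1-\epsilon\sum_i\frac1{x_i}.$$

Here the $x_i$ are uniform on the simplex, and $\psi\in\mathbb C^4$ is a uniform unit vector with $\sum\sqrt{x_i}\psi_i=0$. The measure is $[X]=\frac1{12}\langle D_+^2X\rangle_{x,\psi}$.

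A superscript 0 will denote the massless value at the same $x,\psi$. One has $A_1\ge DA_1^0$ directly. Next write $p_1^\pm=(1-b,b)$, with $b(1-b)=\epsilon$ and $b\le\frac12$. For $K=k_1+k_2$,

$$B_{12}=|K_\perp|^2+(1-b)(1-K^+)K^-+b\,K^+(1-K^-)\ \ge\ \tfrac12DB_{12}^0 .$$

The factor $D^2$ cancels, so each interference integrand is at most four times its massless value. The massless integrals are finite, as we now show. The massive ones are therefore uniformly bounded and converge to them.

**Values of the interference terms.** At $m=0$ and fixed $u,v$, the quantities $B_{12}$, $A_1$ and $A_3$ are independent. They are uniform on $[uv,(1-u)(1-v)]$, $[v,1-u]$ and $[u,1-v]$, respectively. Also $B_{12}+B_{34}=uv+(1-u)(1-v)$. This gives

$$\begin{aligned}
\Big[\frac1{A_1A_3}\Big]&=\int du\,dv\,\ln\frac{1-u}v\ln\frac{1-v}u=\zeta_2-1,\\
\Big[\frac1{A_1B_{12}}\Big]&=\frac12\int du\,dv\,\ln^2r=\zeta_2,\\
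\Big[\frac1{B_{12}B_{34}}\Big]&=2\int_0^1dr\,g(r)\frac{1-r}{1+r}\ln\frac1r=\int_0^1dr\Big[\frac{2\ln^2r}{(1-r)^2}+\frac{4\ln r}{1-r^2}\Big]=\zeta_2 .
\end{aligned}$$

The first two integrals are half of the corresponding integrals over the unit square. The first is a known master integral [13].

For the last term, let $x_{ij}=x_i+x_j$. Then

$$B_{12}=x_{34}\big(1-|n\cdot\psi|^2\big),\qquad n=(0,0,\sqrt{x_4},-\sqrt{x_3})/\sqrt{x_{34}} .$$

The same holds for $B_{13}$ with $2\leftrightarrow3$ and a vector $n'$, and $w\equiv(n\cdot n')^2=x_2x_3/(x_{24}x_{34})$.

Replace $\psi$ by a standard Gaussian vector in $\mathbb C^3$, for which $\langle|\psi|^{-4}\rangle=\frac12$, and exponentiate the two denominators. We find

$$\Big\langle\frac{x_{24}x_{34}}{B_{12}B_{13}}\Big\rangle_\psi=\int_0^\infty\!\!\int_0^\infty\frac{2\,dt\,dt'}{(1+t+t')\,[(1+t)(1+t')-wtt']}=\frac{2\,[\zeta_2-{\rm Li}_2(w)]}{1-w}.$$

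The last step uses the variables $t/(1+t)$ and $t'/(1+t')$. With the weight $d^3x/(x_{24}x_{34})$, the density of $w$ is $\ln(1/w)/(1-w)$. Integrating by parts,

$$\Big[\frac1{B_{12}B_{13}}\Big]=\int_0^1dw\,\frac{\zeta_2-{\rm Li}_2(w)}{(1-w)^2}\ln\frac1w=\int_0^1dw\Big[\frac{\ln w\ln(1-w)}{1-w}+\frac{\ln^2(1-w)}w\Big]=3\zeta_3 .$$

**Sum.** Permutations of the final particles and the exchange $p_1\leftrightarrow p_2$ relate all other terms to these. Thus

$$\frac{[|\mathcal M|^2]}{\lambda^4}=6\big(\tfrac12L^2-2L-\zeta_2\big)+2(L-5)+12(\zeta_2-1)+6\zeta_2+24\cdot3\zeta_3-48\zeta_2+o(1).$$

Dividing by $2s\cdot4!\cdot2048\pi^5$ gives (12).

## Appendix B

Here we derive (17) and (19), with $T=1$. Write $G=G_B+G_A+G_{\rm int}$ for the squared exchange, squared annihilation and interference terms. At fixed $z<1$, we have $\bar f\le1/(1-z)$, so $G_{\rm int}=O(1)$ by Appendix A.

Since $\bar f$ is decreasing and log-convex, $\varphi$ is decreasing and $\Psi(K,Q)\le\varphi(K)$. At fixed $z<1$, the function $\Psi$ is also bounded and Lipschitz.

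Both squared terms involve the integral for $p+q\to k_1+k_2$,

$$W(q)=\frac1{8\pi}\int d\Pi_p\,f(E)\,\beta(t)\,\Psi\big(E+q^0,\beta(t)|\mathbf p+\mathbf q|\big),\qquad t=(p+q)^2 . \tag{B.1}$$

**Exchange terms.** Their contribution to $\Gamma$ is

$$\frac{\lambda^4}8\int\frac{d^4q}{(2\pi)^4}\frac{W(q)W(-q)}{(m^2-q^2)^2},$$

and only spacelike $q$ contribute. Put $q_\pm=(|\mathbf q|\pm q^0)/2$ and $k=E-q_-$, and trade the angle in (B.1) for $t$. Then $W=q_+\Omega(q_+,q_-)/(32\pi^3|\mathbf q|)$, where

$$\Omega=\frac1{4q_+}\int_m^\infty dE\,f(E)\int_{\max(0,t_-)}^{t_+}dt\,\beta\,\Psi,\qquad
\begin{aligned}t_+&=4q_+k+m^2-2|\mathbf q|(E-|\mathbf p|),\\ t_-&=-4q_-(E+q_+)+m^2+2|\mathbf q|(E-|\mathbf p|).\end{aligned}$$

Using the symmetry $q\to-q$,

$$G_B=16\int_{q_-<q_+}dq_+dq_-\,\frac{q_+q_-\,\Omega(q_+,q_-)\,\Omega(q_-,q_+)}{(m^2+4q_+q_-)^2}. \tag{B.2}$$

The range $4m^2<t<t_+$ has length at most $4q_+k$, and $\Psi\le\varphi(k)$. For all $m$, therefore,

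$$\Omega(q_+,q_-)\le F_2(q_-)\le J . \tag{B.3}$$

At $m=0$, $\Omega$ reduces to

$$\Omega_0=\int_0^\infty dk\,k\,f(k+q_-)\int_0^1dy\,\Psi\Big(k+q_+,\sqrt{(k+q_+)^2-4ykq_+}\Big).$$

To compare the two, note that $E\ge\max(m,q_-)$ and $E-|\mathbf p|\le m^2/E$. The limits $t_\pm$ thus shift by at most $3m^2+2mq_+$. In addition, $1-\beta\le2m/\sqrt t$, and the range $E<m$ contributes $O(m^2)$ to $\Omega_0$. Together with (B.3), this gives

$$|\Omega-\Omega_0|\le C(z)\,(1+q_+)\,e^{-q_-}\min\big(1,m/\sqrt{q_+}\big).$$

Insert this error in the symmetric form of (B.2). The other factor is $O(e^{-q_+})$, and the $q_+$ integral leaves $\int dq_-\,q_-^{-1/2}e^{-q_-}=O(1)$. We may therefore replace $\Omega$ by $\Omega_0$.

By the Lipschitz property, the product of the two $\Omega_0$ equals $F_1(q_+)F_2(q_+)+O(q_-e^{-q_+})$. The remainder again contributes $O(1)$. Integrating over $q_-$,

$$G_B=\int_0^\infty\frac{dq}q\,F_1F_2\Big[\ln\Big(1+\frac{4q^2}{m^2}\Big)-\frac{4q^2}{m^2+4q^2}\Big]+O(1).$$

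The difference $F_1F_2-J^2e^{-q}$ vanishes linearly at $q=0$. Separating it, we get

$$G_B=J^2\big[\ell^2+(2\ln2-1-2\gamma_E)\ell\big]+2\ell\int_0^\infty\frac{dq}q\big(F_1F_2-J^2e^{-q}\big)+O(1). \tag{B.4}$$

**Annihilation terms.** Now $q^2\ge9m^2$. Since $f=ze^{-E}\bar f$, the integral for $p_1+p_2\to k+q$ equals $ze^{-q^0}W(q)$. Define $\hat W=32\pi^3W$ and $\hat V=(256\pi^3/q^2)\,ze^{-q^0}\int d\Phi_3\prod\bar f$. Then

$$G_A=\frac16\int_{3m}^\infty dq^0\int_{9m^2}^{(q^0)^2}dq^2\,\frac{|\mathbf q|\,q^2}{(q^2-m^2)^2}\,\hat W\hat V . \tag{B.5}$$

The three final energies are $\frac12(q^0+|\mathbf q|)y_i+\frac12(q^0-|\mathbf q|)\bar y_i$, where $y_i$ and $\bar y_i$ are the two sets of light-cone fractions. The product $\prod\bar f$ is convex in the energies. Hence (A.2) and (B.1) imply

$$\hat V\le\frac{2F_3(q^0)}{(q^0)^2},\qquad \hat W\le J . \tag{B.6}$$

The same formulas give $\hat V\simeq2F_3(q^0)/(q^0)^2$ and $\hat W\simeq F_1(q^0)$. The relative errors are $O(m/\sqrt{q^2}+\sqrt{q^2})$, times at most a polynomial in $q^0$. They are integrable against $e^{-q^0}dq^2/q^2$, so

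$$G_A=\frac{2\ell}3\int_0^\infty\frac{dq}q\,F_1F_3+O(1).$$

Adding (B.4) yields (17) and (18).

**Upper bound in (19).** The Cauchy–Schwarz inequality gives $G\le10(G_A+G_B)$. From (B.2), (B.3), (B.5) and (B.6),

$$G\lesssim J\int_0^\infty\frac{dq}q\,(F_2+F_3)\ln\Big(1+\frac{4q^2}{m^2}\Big).$$

Let $\delta_0=1-z$. We have $J\asymp z/\delta_0$ and $\bar f(k)\le(1+k)/(\delta_0+k)$. The exponentials in $F_{2,3}$ absorb the numerators $1+k$. In $F_2$ we use

$$\delta_0+q+k_1+k_2\ge(\delta_0+q)^{1/2}(\delta_0+k_1)^{1/4}(\delta_0+k_2)^{1/4},$$

and in $F_3$ the fact that one of the three energies is at least $q/3$. This gives

$$F_2\lesssim\frac z{\sqrt{\delta_0(\delta_0+q)}},\qquad F_3\lesssim\frac{z\ln^2(1+q/\delta_0)}{\delta_0+q}.$$

Thus $G\lesssim z^2\delta^{-2}\ln^2(e\delta/m)$ whenever $\delta_0\ge\min(m,\frac12)$.

In the remaining case, $z>\frac12$ and $\delta\asymp m$. Since $E-\mu\ge(E+m)/2$, the distribution $f$ lies below the one with temperature 2 and chemical potential $-m$. The bound just derived applies to the latter and gives $G\lesssim m^{-2}$, as required.

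**Lower bound in (19).** Keep only collisions with $N\delta<E_{1,2}<2N\delta$ and opening angle above $\pi/2$, where $N$ is a large fixed number. Then $s\ge2N^2\delta^2$, and Appendix A gives $[|\mathcal M|^2]\gtrsim\lambda^4\ln^2(e\delta/m)$.

All energies are below $4N\delta$, so $\bar f\gtrsim1/\delta$ and $f\gtrsim z/\delta$. The initial phase space is $\asymp\delta^4$. Multiplying these factors gives $G\gtrsim z^2\delta^{-2}\ln^2(e\delta/m)$.

## Appendix C

Here we compute the factor quoted in Sec. 3.4, again with $T=1$. For massless particles, let $E_\pm=Ee^{\pm\eta}$. Using (20) at $c=1$ for all orientations replaces $J^2$ in (17) by

$$I=\int_{E_+>E_-}dE_+dE_-\,(E_+-E_-)\,\varphi(E_+)\varphi(E_-)\int_{E_-}^{E_+}dE_1\,f(E_1)f(E_++E_--E_1).$$

The six statistical factors multiply to $z^{-1}\prod(f\bar f)^{1/2}$, and $(f\bar f)^{1/2}\le1/(E+|\mu|)$. After rescaling the energies by $|\mu|$, dominated convergence allows us to replace each factor by $1/(E+|\mu|)$ as $\mu\to0$.

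With $E_+=|\mu|(e^t-1)$ and $E_-=|\mu|(e^{t'}-1)$,

$$\mu^2I\to\int_0^\infty\!\!\int_0^\infty dt\,dt'\,\frac{t\,t'\,(t-t')\tanh\frac{t-t'}2}{\sinh t\,\sinh t'}
=2\int_0^\infty\frac{t'\,dt'}{e^{2t'}-1}\int_0^\infty dt\,\frac{t\,(t-t')}{\cosh^2\frac{t-t'}2}.$$

The second form follows from $\coth t'-\coth t=\sinh(t-t')/(\sinh t\sinh t')$. Extended over the whole real line, the inner integral equals $4\pi^2/3$. We subtract the part with $t<0$ by expanding in exponentials. Since $\mu^2J^2\to\pi^4/36$,

$$\frac I{J^2}\to4-\frac{576}{\pi^4}\sum_{k\ge1}(-1)^{k-1}\sum_{j\ge1}\left[\frac1{k^2(k+2j)^2}+\frac1{k(k+2j)^3}\right].$$

The series in $k$ alternates and its terms decrease. Its sixth and seventh partial sums are 0.2444 and 0.2462, so the ratio lies between 2.54 and 2.56.
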